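\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Entropic Chaos on Kac's Sphere Under Finite Energy Alone.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the tensor power of a probability density $f\in L^p$, $p>1$, conditioned to Kac's sphere, is $f$-entropically chaotic if and only if $f$ has unit second moment. No higher moment and no regularity of the tail is needed. We find the optimal rate of convergence under a moment of order $s$, for every $s\geq2$, and show that the $L^p$ condition cannot be relaxed to finite entropy, or to any other Orlicz condition weaker than all powers. We also identify the limit when $f$ has no moments, and prove lower semi continuity and stability results which answer a question of Carlen, Carvalho, Le Roux, Loss and Villani.
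\end{abstract}

\maketitle

\section{Introduction}

Kac \cite{Kac} derived a one dimensional version of the spatially homogeneous Boltzmann equation from a system of $N$ particles undergoing random binary collisions. The collisions conserve energy, so the system lives on \emph{Kac's sphere} $\mathbb{S}^{N-1}(\sqrt N)$, and its equilibrium is the uniform probability measure $\sigma^N$. The derivation needs initial data whose particles are asymptotically independent. To pass entropy estimates to the limit one needs a stronger property, introduced in \cite{CCLLV}. See \cite{Esurvey} for a survey.

We write $H(\mu|\nu)=\int\log\frac{d\mu}{d\nu}\,d\mu$ for the relative entropy (infinite unless $\mu\ll\nu$), $\Pi_k$ for the marginal in the first $k$ variables, and $\gamma$ for the standard Gaussian. Densities are identified with the measures they define. The \emph{energy} of a density $f$ on $\R$ is $\int v^2f(v)dv$.

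\begin{definition}
A family $\{\mu_N\}$ of symmetric probability measures on Kac's sphere is \emph{$\mu$-chaotic} if $\Pi_k\mu_N\rightharpoonup\mu^{\otimes k}$ for every $k$. It is \emph{$\mu$-entropically chaotic} if, in addition, $H(\mu_N|\sigma^N)/N\to H(\mu|\gamma)$.
\end{definition}

The basic candidate, which goes back to Kac, is the conditioned tensor power of a probability density $f$:
\begin{equation}\label{eq:FN}
F_N=\frac{f^{\otimes N}}{\Z_N(f)},\qquad \Z_N(f)=\int f^{\otimes N}d\sigma^N,\qquad \nu_N=F_N\,\sigma^N .
\end{equation}
It is defined when $0<\Z_N(f)<\infty$. We set
\[
H_N(F_N)=H(\nu_N|\sigma^N),\qquad \Rem_N(f)=\frac{H_N(F_N)}{N}-H(f|\gamma).
\]
Case (a) of the next theorem is due to Carlen, Carvalho, Le Roux, Loss and Villani \cite{CCLLV}, who state it for bounded $f$. Case (b) is the main theorem of Carrapatoso and Einav \cite{CE}.

\begin{theorem}[\cite{CCLLV,CE}]\label{thm:old}
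Let $f\in L^p(\R)$, $p>1$, be a probability density with unit energy. Assume that either
\begin{enumerate}[(a)]
\item $\int v^4f(v)dv<\infty$, or
\item $\int_{-\sqrt x}^{\sqrt x}v^4f(v)dv\sim C_Sx^{2-\alpha}$ as $x\to\infty$, for some $C_S>0$ and $1<\alpha<2$.
\end{enumerate}
Then $\{F_N\}$ is $f$-entropically chaotic.
\end{theorem}

Hauray and Mischler \cite{HM} obtained the rate $N^{-1/2}$ when $f$ has six moments, and Cortez and Tossounian \cite{CT} obtained a polynomial rate with $4+\epsilon$ moments. All these results rest on a local limit theorem for the energy, and in \cite{CCE} such a concentration property is taken as a hypothesis. For a general $f$ with unit energy and finite entropy, entropically chaotic families have been built by other means: by a diagonal argument in \cite{CCLLV}, and by radial rescaling in \cite{CT}. These constructions say nothing about \eqref{eq:FN}.

Our main result removes (a) and (b) altogether, and shows that entropic chaos holds at the speed of the law of large numbers. Let $V_1,V_2,\dots$ be independent with density $f$, and put
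\[
\eps_N=\eps_N(f)=\E\Big|\frac1N\sum_{i=1}^NV_i^2-1\Big| .
\]
This tends to zero whenever $f$ has unit energy.

\begin{theorem}\label{thm:main}
Let $f$ be a probability density with unit energy and $\|f\|_{p}\leq K$ for some $1<p<\infty$. Then $F_N$ is defined for large $N$, and $\{F_N\}$ is $f$-entropically chaotic. More precisely, there are $C,N_0,\bar\eps>0$, depending only on $p$ and $K$, such that if $N\geq N_0$ and $\eps_N\leq\bar\eps$ then $F_N$ is defined and
\[
|\Rem_N(f)|\leq C\eps_N,\qquad H(\Pi_kF_N|f^{\otimes k})\leq Ck\,\eps_N^2\quad(1\leq k\leq N/2).
\]
\end{theorem}

Next we determine the best rate that a given moment can guarantee. Let
\[
\rho(s)=\begin{cases}1-2/s,&2\leq s\leq4,\\ (s-2)/4,&4\leq s\leq6,\\ 1,&s\geq6.\end{cases}
\]

\begin{theorem}\label{thm:rates}
Let $s\geq2$.
\begin{enumerate}[(i)]
\item If $f$ is as in Theorem \ref{thm:main} and $\int|v|^sf(v)dv<\infty$, then for every fixed $k$
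\[
|\Rem_N(f)|+\|\Pi_kF_N-f^{\otimes k}\|_{1}=O\big(N^{-\rho(s)}\big).
\]
\item For every positive sequence $a_N=o(N^{-\rho(s)})$ there is a bounded density $f$, with unit energy and finite moment of order $s$, for which neither $\Rem_N(f)$ nor $\|\Pi_1F_N-f\|_1$ is $O(a_N)$.
\end{enumerate}
\end{theorem}

Thus four moments already give the rate $N^{-1/2}$ of \cite{HM}, six give $N^{-1}$, and with two the convergence can be arbitrarily slow. The rate $N^{-1}$ for marginals is classical under stronger hypotheses \cite{Zabell,DF}.

Two hypotheses remain in Theorem \ref{thm:main}. One would like to replace $f\in L^p$ by $H(f|\gamma)<\infty$. It was noted in \cite{CCLLV} that finite entropy does not ensure continuity of the normalisation function. We show that the conclusion itself can fail, even when every $F_N$ is defined.

\begin{theorem}\label{thm:Lp}
Let $\omega:[0,\infty)\to[1,\infty)$ be non-decreasing, with
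\begin{equation}\label{eq:omega}
\liminf_{t\to\infty}\frac{\log\omega(t)}{\log t}=0 .
\end{equation}
Each of the following occurs for some probability density $f$ with unit energy, $\int f\omega(f)<\infty$, $H(f|\gamma)<\infty$, and $0<\Z_N(f)<\infty$ for all $N\geq2$.
\begin{enumerate}[(i)]
\item $f$ has compact support and $\{F_N\}$ is $\frac12(\delta_{-1}+\delta_1)$-chaotic, hence not $f$-chaotic.
\item $f$ is $C^\infty$ and $\{F_N\}$ is $f$-chaotic, but $\limsup H_N(F_N)/N=\infty$.
\end{enumerate}
\end{theorem}

If \eqref{eq:omega} fails, then $\int f\omega(f)<\infty$ implies $f\in L^p$ for some $p>1$. Theorems \ref{thm:main} and \ref{thm:Lp} therefore decide every condition of this form.

The other hypothesis is the unit energy, and we can describe what happens without it. Suppose only that
\begin{equation}\label{eq:both}
0<\int_{-1}^1f(v)dv<1 ,
\end{equation}
which is necessary for $\Z_N(f)>0$. As we will see, $\lambda\mapsto\int e^{\lambda(v^2-1)}f(v)dv$ then has a unique minimiser $\lambda_*\in\R$, and the probability density $f_*$ proportional to $e^{\lambda_*v^2}f$ has energy $E_*\leq1$. If $f$ has unit energy then $f_*=f$, by Jensen's inequality.

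\begin{theorem}\label{thm:general}
Let $f$ be a probability density satisfying \eqref{eq:both}, and let $1<p<\infty$.
\begin{enumerate}[(i)]
\item If $f\in L^p([-\ell,\ell])$ for some $\ell>1$, then $F_N$ is defined for large $N$ and $\{F_N\}$ is $f_*$-chaotic.
\item If $f\in L^p(\R)$, then $H(f_*|\gamma)<\infty$, $H(\Pi_kF_N|f_*^{\otimes k})\to0$ for all $k$, and
\[
\liminf_{N\to\infty}\frac{H_N(F_N)}N\geq H(f_*|\gamma)+\frac{1-E_*}2 .
\]
If $E_*=1$ or $\lambda_*\leq0$, the limit exists and equality holds. In particular, $\{F_N\}$ is $f_*$-entropically chaotic if and only if $E_*=1$, and $f$-entropically chaotic if and only if $f$ has unit energy.
\end{enumerate}
\end{theorem}

The loss of energy when $E_*<1$ is the phenomenon of condensation. Convergence of marginals to a tilted law is known for integer valued variables \cite{GSS,Gross,Janson}, and there are related results for approximate constraints \cite{Nam}.

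Our last result concerns families that are close to $\nu_N$.

\begin{theorem}\label{thm:stab}
Let $f$ be as in Theorem \ref{thm:main}, let $\mu_N$ be symmetric probability measures on Kac's sphere, and set $e_N=H(\mu_N|\nu_N)/N$.
\begin{enumerate}[(i)]
\item If $\Pi_k\mu_N\rightharpoonup\mu$ for some $k$, then $\frac1kH(\mu|f^{\otimes k})\leq\liminf e_N$.
\item If $N\geq N_0$, $\eps_N\leq\bar\eps$ and $k\leq N/2$, then with $C=C(p,K)$
\begin{gather*}
H(\Pi_k\mu_N|f^{\otimes k})\leq Ck\,(e_N+\eps_N^2),\\
\Big|\frac{H(\mu_N|\sigma^N)}N-H(f|\gamma)\Big|\leq C\big(\eps_N+\sqrt{e_N}+e_N\big).
\end{gather*}
In particular, if $e_N\to0$ then $\{\mu_N\}$ is $f$-entropically chaotic and $H(\Pi_k\mu_N|f^{\otimes k})\to0$ for every $k$.
\end{enumerate}
\end{theorem}

Under condition (b), part (i) was proved in \cite{CE} for $k=1$, and with additional error terms for $k>1$. Stability was proved there under (b) and $f\in L^\infty$. The last assertion of (ii) gives a positive answer to the first question in \cite[Open Problem 11]{CCLLV}. A different sufficient condition for that convergence, involving the Fisher information and a lower bound on $f$, is given in \cite{HM}.

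The proof of Theorem \ref{thm:main} does not look for asymptotics of $\Z_N$. It uses only a lower bound, which is turned into convergence of marginals by the superadditivity of the entropy. This second step is Csisz\'ar's argument \cite{Csiszar}, used for lattice systems in \cite{GSS,Gross}. Since $\nu_N$ is singular with respect to $f^{\otimes N}$, we apply it after discarding some of the particles.

Section \ref{sec:prelim} collects preliminaries and Section \ref{sec:lower} proves the lower bound. Section \ref{sec:chaos} contains the proofs of Theorems \ref{thm:main}, \ref{thm:rates}(i) and \ref{thm:general}, and Section \ref{sec:stab} that of Theorem \ref{thm:stab}. The examples for Theorems \ref{thm:rates}(ii) and \ref{thm:Lp} are built in Section \ref{sec:examples}. Section \ref{sec:final} has closing remarks, and two routine proofs are left to the Appendix.

\section{Preliminaries.}\label{sec:prelim}

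\subsection*{The Normalisation Function and the Marginals.}
Let $X_i=V_i^2$, $X=X_1$ and $S_n=X_1+\dots+X_n$. The density of $X$ is
\[
h(x)=\frac{f(\sqrt x)+f(-\sqrt x)}{2\sqrt x}\,\one_{x>0}.
\]
Convolutions of non-negative functions are defined at every point by their integrals, with values in $[0,\infty]$. The following formulas are standard (compare \cite{CCLLV,CE}).

\begin{lemma}\label{lem:sphere}
Let $\Omega_N=2|\mathbb S^{N-1}|^{-1}N^{-(N-2)/2}$. For $1\leq k<N$ and measurable $\phi\geq0$,
\begin{equation}\label{eq:sphere}
\int\phi(v_1,\dots,v_k)\prod_{i>k}f(v_i)\,d\sigma^N=\Omega_N\int_{\R^k}\phi(v)\,h^{*(N-k)}(N-|v|^2)\,dv .
\end{equation}
Hence $\Z_N(f)=\Omega_Nh^{*N}(N)$ and, when $F_N$ is defined,
\begin{equation}\label{eq:marg}
\Pi_kF_N(v)=\frac{h^{*(N-k)}(N-|v|^2)}{h^{*N}(N)}\,f^{\otimes k}(v).
\end{equation}
\end{lemma}

\begin{proof}
Parametrise both hemispheres by $v_1,\dots,v_{N-1}$. The surface element is $\sqrt N|v_N|^{-1}dv_1\cdots dv_{N-1}$, which gives \eqref{eq:sphere} for $k=N-1$. Apply this to $\phi\otimes f^{\otimes(N-1-k)}$ for the general case.
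\end{proof}

\begin{lemma}\label{lem:h}
Let $f$ be a probability density with $\|f\|_p\leq K$. There is $r=r(p)\in(1,2)$ such that $\|h\|_r\leq C(p,K)$. Let $q=r/(r-1)$ and $n_0=\lceil q\rceil+1$. For any probability density $g\in L^r$ and $n\geq n_0$, the function $g^{*n}$ is bounded, continuous, and given everywhere by Fourier inversion.
\end{lemma}

The proof is in the Appendix. We also note that, for unit energy, splitting each $X_i$ at a level $R$ gives
\begin{equation}\label{eq:trunc}
\eps_N\leq\Big(\frac{\E[X^2;X\leq R]}{N}\Big)^{1/2}+2\,\E[X;X>R].
\end{equation}
In particular $\eps_N\to0$.

\subsection*{Relative Entropy.}
We use the following standard facts. Relative entropy is weakly lower semi continuous and does not increase on taking marginals. With respect to a product measure it is superadditive over disjoint blocks of variables. It satisfies Pinsker's inequality $\|\mu-\nu\|_1^2\leq2H(\mu|\nu)$ and the entropy inequality $\int\psi\,d\mu\leq H(\mu|\nu)+\log\int e^\psi d\nu$. The next lemma is a form of the weighted Pinsker inequality of \cite{BV}, and is also proved in the Appendix.

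\begin{lemma}\label{lem:pinsker}
If $\int e^{\theta|\psi|}f\leq A$ for some $\theta>0$, and $H=H(\mu|f)<\infty$, then $\psi\in L^1(\mu)$ and
\[
\Big|\int\psi\,d(\mu-f)\Big|\leq C(\theta,A)\big(\sqrt H+H\big).
\]
\end{lemma}

The lemma applies to $\psi=\log f$. Indeed, if $f$ has energy at most $1$, then $\int f^{1/2}\leq\sqrt{2\pi}$ by the Cauchy--Schwarz inequality with weight $1+v^2$. So, with $\theta=\min(p-1,\frac12)$,
\begin{equation}\label{eq:logf}
\int e^{\theta|\log f|}f\leq\int_{f\geq1}f^p+\int_{f<1}f^{1/2}\leq K^p+\sqrt{2\pi}.
\end{equation}

The following lemma reduces everything to the size of $h^{*N}(N)$. We denote by $\kappa_N$ the value of $h^{*N}(N)$ for $f=\gamma$. By Stirling's formula, $\kappa_N\sim(4\pi N)^{-1/2}$.

\begin{lemma}\label{lem:key}
Assume that $F_N$ is defined, and let $\mu_N$ be symmetric with $e_N=H(\mu_N|\nu_N)/N<\infty$.
\begin{enumerate}[(i)]
\item If $h^{*n}(x)\leq Ae^{ax}$ for all $x$, and $1\leq k\leq N-n$, then
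\begin{equation}\label{eq:key}
\Big\lfloor\frac{N-n}k\Big\rfloor H(\Pi_k\mu_N|f^{\otimes k})\leq Ne_N+\log\frac{A}{h^{*N}(N)}+an .
\end{equation}
\item If $f$ has energy $E<\infty$ and $\log f$ is integrable for $f$ and for $\Pi_1\mu_N$, then
\begin{equation}\label{eq:identity}
\begin{split}
\frac{H(\mu_N|\sigma^N)}N-H(f|\gamma)={}&e_N+\int\log f\,d(\Pi_1\mu_N-f)\\
&+\frac{1-E}2-\frac1N\log\frac{h^{*N}(N)}{\kappa_N}.
\end{split}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\mu=\Pi_{N-n}\mu_N$. By symmetry $\int(N-|v|^2)d\mu=n$, so \eqref{eq:marg} gives
\[
H(\mu|f^{\otimes(N-n)})\leq H(\mu|\Pi_{N-n}\nu_N)+\log\frac A{h^{*N}(N)}+an .
\]
The first term on the right is at most $Ne_N$. Superadditivity, applied to the left side, gives \eqref{eq:key}.

(ii) We have $H(\mu_N|\sigma^N)=Ne_N+N\int\log f\,d\Pi_1\mu_N-\log\Z_N(f)$. Since $\Z_N(\gamma)=(2\pi e)^{-N/2}$, Lemma \ref{lem:sphere} gives $\Z_N(f)=(2\pi e)^{-N/2}h^{*N}(N)/\kappa_N$. Divide by $N$ and subtract $H(f|\gamma)=\int f\log f+\frac12\log2\pi+\frac E2$.
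\end{proof}

\section{A Lower Bound for the Normalisation Function.}\label{sec:lower}

In this section $f$ is as in Theorem \ref{thm:main}, and all constants depend only on $p$ and $K$. The following estimate takes the place of the local limit theorems of \cite{CCLLV,CE}.

\begin{theorem}\label{thm:lower}
For $n\geq n_0$ we have $\|h^{*n}\|_\infty\leq Cn^{-1/2}$ and $n\eps_n^2\geq1/C$. Moreover, there are $N_0$ and $\bar\eps>0$ such that
\begin{equation}\label{eq:lower}
h^{*N}(N)\geq N^{-1/2}e^{-CN\eps_N^2}\qquad\text{whenever }N\geq N_0\text{ and }\eps_N\leq\bar\eps .
\end{equation}
\end{theorem}

The idea is that $S_N$ contains of order $N$ independent uniform variables. The rest of the sum misses $N$ by about $N\eps_N$, and the uniform variables can make up this difference at a Gaussian cost. Extracting such a component is a classical device in local limit theory; see for instance \cite{McD}. We need three lemmas. The first is a variant of the high frequency estimates in \cite{CCLLV,CE}.

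\begin{lemma}\label{lem:fourier}
Let $g$ be a probability density with $\|g\|_r\leq2\|h\|_r$ and $\int_0^2g\geq\frac12$, and let $\widehat g(\xi)=\int e^{i\xi x}g(x)dx$. Then for $n\geq n_0$
\begin{gather}
|\widehat g(\xi)|\leq e^{-c\min(\xi^2,1)},\qquad\int_{|\xi|>1}|\widehat g|^n\leq Ce^{-cn},\label{eq:fourier}\\
\|g^{*n}\|_\infty\leq Cn^{-1/2},\qquad\sup_{|x-y|\leq1}|g^{*n}(x)-g^{*n}(y)|\leq Cn^{-1}.\label{eq:flat}
\end{gather}
\end{lemma}

\begin{proof}
Fix $\xi\neq0$ and choose $z$ with $|\widehat g(\xi)|=\int g(x)\cos(\xi x-z)dx$. Let $t=\eta\min(|\xi|,1)$ with $0<\eta\leq1$. The set of $x\in[0,2]$ for which $\xi x-z$ is within $t$ of $2\pi\mathbb Z$ has measure at most
\[
\Big(\frac{|\xi|}\pi+2\Big)\frac{2t}{|\xi|}\leq5\eta .
\]
By H\"older's inequality its $g$-mass is at most $\frac14$ if $\eta=\eta(p,K)$ is small. Hence $1-|\widehat g(\xi)|\geq\frac14(1-\cos t)$, which is the first bound. The second follows from the first, since $\|\widehat g\|_q\leq C$ by the Hausdorff--Young inequality. Fourier inversion bounds the two quantities in \eqref{eq:flat} by $\int_{-1}^1|\xi|^je^{-cn\xi^2}d\xi+Ce^{-cn}$, with $j=0$ and $j=1$ respectively.
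\end{proof}

Let $u=\frac12\one_{[-1,1]}$.

\begin{lemma}\label{lem:minor}
There are $m\in\mathbb N$ and $\eta\in(0,1)$, depending only on $p$ and $K$, and a point $x_0$, such that $h^{*m}\geq\eta\,u(\cdot-x_0)$.
\end{lemma}

\begin{proof}
By Markov's inequality $\int_0^2h\geq\frac12$. Thus $g=h\one_{[0,2]}/\int_0^2h$ satisfies $g\leq2h$, and Lemma \ref{lem:fourier} applies to it. The variance of $g^{*m}$ is at most $m$, so $g^{*m}$ gives mass at least $\frac34$ to an interval of length $4\sqrt m$. Hence $g^{*m}(x_0)\geq3/(16\sqrt m)$ for some $x_0$. By \eqref{eq:flat}, if $m=m(p,K)$ is large then $g^{*m}\geq1/(8\sqrt m)$ on $[x_0-1,x_0+1]$. Finally, $h^{*m}\geq2^{-m}g^{*m}$.
\end{proof}

\begin{lemma}\label{lem:uniform}
For $n\geq2$ and $|y|\leq n/2$ we have $u^{*n}(y)\geq(2\pi en)^{-1/2}e^{-Cy^2/n}$.
\end{lemma}

\begin{proof}
Let $u_t(x)=e^{tx}u(x)/M(t)$, where $M(t)=\sinh(t)/t\geq1$. The mean of $u_t$ is an odd diffeomorphism of $t\in\R$ onto $(-1,1)$, so it equals $y/n$ for some $t$ with $|t|\leq C|y|/n$. The density $w=u_t^{*n}$ is log-concave, with mean $y$ and variance at most $n$. By Jensen's inequality, and because the Gaussian minimises $\int w\log w$ for a given variance,
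\[
\log w(y)\geq\int w\log w\geq-\tfrac12\log(2\pi en).
\]
The claim follows from $u^{*n}(y)=M(t)^ne^{-ty}w(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The upper bound is \eqref{eq:flat} with $g=h$. It gives $\PP(|S_n-n|\leq c\sqrt n)\leq\frac12$ for small $c$, and hence $n\eps_n^2\geq1/C$.

By Lemma \ref{lem:minor}, $S_m$ has the law of $W+\chi U$, constructed as follows. The variable $\chi$ is Bernoulli with parameter $\eta$. If $\chi=1$ then $W=x_0$, and if $\chi=0$ then $W$ has density $(h^{*m}-\eta u(\cdot-x_0))/(1-\eta)$. The variable $U$ has density $u$ and is independent of $(W,\chi)$. Doing this independently in $\lfloor N/m\rfloor$ blocks, we may write
\[
S_N=T+\sum_{i\leq\lfloor N/m\rfloor}\chi_iU_i ,
\]
where $T$ is the sum of the $W_i$ and the leftover $X_i$, and the $U_i$ are independent of $(T,\chi_1,\chi_2,\dots)$. Let $B=\sum\chi_i$. The $U_i$ are centred, so Jensen's inequality gives $\E|T-N|\leq\E|S_N-N|=N\eps_N$. By the inequalities of Markov and Chebyshev, the event
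\[
G=\big\{|T-N|\leq2N\eps_N,\ B\geq\eta N/(2m)\big\}
\]
has probability at least $\frac14$ for $N\geq N_0$. We may assume that $B\geq2$ on $G$. Conditioning on $T$ and the $\chi_i$ gives
\[
h^{*N}(x)\geq\E\big[\one_G\,u^{*B}(x-T)\big]
\]
for almost every $x$. Both sides are continuous, so this holds at $x=N$. If $\eps_N\leq\bar\eps:=\eta/(8m)$, then $|N-T|\leq B/2$ on $G$, and Lemma \ref{lem:uniform} yields
\[
h^{*N}(N)\geq\tfrac14(2\pi eN)^{-1/2}e^{-CN\eps_N^2}.
\]
Since $N\eps_N^2\geq1/C$, the constant factor can be absorbed in the exponential.
\end{proof}

\section{Chaoticity and Entropic Chaoticity.}\label{sec:chaos}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $N_0\geq2n_0$. By Theorem \ref{thm:lower}, $F_N$ is defined, and with $n=\lfloor N/2\rfloor$
\begin{equation}\label{eq:ratios}
\log\frac{\|h^{*n}\|_\infty}{h^{*N}(N)}\leq CN\eps_N^2,\qquad\Big|\log\frac{h^{*N}(N)}{\kappa_N}\Big|\leq CN\eps_N^2 .
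\end{equation}
Use \eqref{eq:key} with $\mu_N=\nu_N$, this $n$, and $a=0$. For $k\leq N/2$ we have $\lfloor(N-n)/k\rfloor\geq N/(4k)$, so
\[
H(\Pi_kF_N|f^{\otimes k})\leq Ck\,\eps_N^2 .
\]
The case $k=1$, Lemma \ref{lem:pinsker} and \eqref{eq:logf} give $|\int\log f\,d(\Pi_1F_N-f)|\leq C\eps_N$. Then \eqref{eq:identity} and \eqref{eq:ratios} give $|\Rem_N(f)|\leq C\eps_N$. As $\eps_N\to0$, Pinsker's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rates}(i)]
We may assume $s\leq6$. Let $\alpha=s/2$, so that $\E X^\alpha<\infty$. Constants may now depend on $f$ and $k$. If $\alpha\leq2$, then \eqref{eq:trunc} with $R=N^{1/\alpha}$ gives $\eps_N\leq CN^{1/\alpha-1}=CN^{-\rho(s)}$. The claim follows from Theorem \ref{thm:main} and Pinsker's inequality.

Let $2<\alpha\leq3$. Then $N\eps_N^2$ is bounded, so $h^{*N}(N)$ is comparable to $N^{-1/2}$. Put $n=N-k$, $Q(y)=h^{*n}(n+y)$ and $\varphi(\xi)=\E e^{i\xi(X-1)}$. By \eqref{eq:fourier}, and since $\operatorname{Re}\varphi^n$ is even,
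\[
2\pi\big(Q(y)-Q(0)\big)=\int_{-1}^1\big(e^{-i\xi y}-1+i\xi y\big)\varphi^n\,d\xi+y\int_{-1}^1\xi\operatorname{Im}(\varphi^n)\,d\xi+O(e^{-cn})
\]
uniformly in $y$. As $|e^{-it}-1+it|\leq2|t|^{\alpha-1}$, the first integral is at most $C|y|^{\alpha-1}n^{-\alpha/2}$ in modulus. As $X-1$ is centred and $|\sin t-t|\leq2|t|^\alpha$, we have $|\operatorname{Im}\varphi(\xi)|\leq C|\xi|^\alpha$. Thus, for $|\xi|\leq1$,
\[
|\operatorname{Im}(\varphi^n)|\leq n|\varphi|^{n-1}|\operatorname{Im}\varphi|\leq Cn|\xi|^\alpha e^{-cn\xi^2},
\]
and the second integral is $O(n^{-\alpha/2})$. Therefore
\[
|Q(y)-Q(0)|\leq CN^{-\alpha/2}\big(1+|y|^{\alpha-1}\big).
\]
The ratio in \eqref{eq:marg} is $Q(k-|v|^2)/\E Q(k-S_k)$, and its denominator is at least $cN^{-1/2}$. Since $(\alpha-1)/2=\rho(s)$, we obtain
\[
|\Pi_kF_N(v)-f^{\otimes k}(v)|\leq CN^{-\rho(s)}\big(1+|v|^{s-2}\big)f^{\otimes k}(v).
\]
This gives the $L^1$ bound. By \eqref{eq:logf} and H\"older's inequality, $(1+|v|^{s-2})f|\log f|$ is integrable. Hence \eqref{eq:identity} gives $|\Rem_N(f)|\leq CN^{-\rho(s)}+CN^{-1}$.
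\end{proof}

We turn to an arbitrary density satisfying \eqref{eq:both}. The function $J(\lambda)=\int e^{\lambda(v^2-1)}f$ is lower semi continuous, finite for $\lambda\leq0$, and strictly convex where it is finite. By \eqref{eq:both} it tends to $\infty$ as $\lambda\to\pm\infty$. So it has a unique minimiser $\lambda_*$. Its left derivative there is $J(\lambda_*)(E_*-1)$, by monotone convergence. Hence $E_*\leq1$, with equality if $J$ is finite somewhere to the right of $\lambda_*$.

On Kac's sphere $f_*^{\otimes N}$ is a constant multiple of $f^{\otimes N}$, so $f$ and $f_*$ define the same $F_N$. Let $h_*$ be the density of $V^2$ when $V$ has density $f_*$.

\begin{lemma}\label{lem:subexp}
Under \eqref{eq:both} alone, $\liminf_{N\to\infty}\frac1N\log h_*^{*N}(N)\geq0$.
\end{lemma}

\begin{proof}
We truncate and tilt, as in the usual proof of Cram\'er's lower bound. Let $A_R=\{|v|\leq R,\ f_*\leq R\}$, and let $m_R(t)$ be the energy of the probability density proportional to $e^{tv^2}f_*\one_{A_R}$. The function $m_R$ is continuous and strictly increasing. By \eqref{eq:both}, for large $R$ it takes the value $1$ at some point $t_R$.

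We claim that $t_R\to0$ as $R\to\infty$. If $\int e^{tv^2}f_*<\infty$, then $m_R(t)$ converges to the energy of the normalised density $e^{tv^2}f_*$. For $t<0$ this is less than $E_*\leq1$. For $t>0$ it is greater than $E_*$, which in that case equals $1$. If $\int e^{tv^2}f_*=\infty$, then $t>0$ and $m_R(t)\to\infty$. This proves the claim.

Let $c_R=\int_{A_R}e^{t_Rv^2}f_*$. By Fatou's lemma $\liminf c_R\geq1$. The density $g_R=c_R^{-1}e^{t_Rv^2}f_*\one_{A_R}$ is bounded and has unit energy, and on Kac's sphere
\[
f_*^{\otimes N}\geq c_R^Ne^{-t_RN}g_R^{\otimes N}.
\]
By Lemma \ref{lem:sphere} and Theorem \ref{thm:lower} for $g_R$, the lower limit in question is at least $\log c_R-t_R$. Let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
(i) Let $\lambda_N=\Omega_N^{-1}f_*^{\otimes N}\sigma^N$, a measure of total mass $h_*^{*N}(N)$. Let $G$ be the set where the last $n_0$ coordinates lie in $[-\ell,\ell]$. Every point of Kac's sphere has at least $(1-\ell^{-2})N$ coordinates in $[-\ell,\ell]$. Averaging over permutations, we find for large $N$ that
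\[
\lambda_N(A)\leq C\lambda_N(A\cap G)
\]
for every symmetric set $A$. By Lemma \ref{lem:h}, $(h_*\one_{[0,\ell^2]})^{*n_0}$ is bounded. So \eqref{eq:sphere}, applied to the normalised restriction of $f_*$ to $[-\ell,\ell]$, gives
\[
\Pi_{N-n_0}(\one_G\lambda_N)\leq Cf_*^{\otimes(N-n_0)}.
\]
Taking for $A$ the whole sphere, we get $h_*^{*N}(N)\leq C$. Together with Lemma \ref{lem:subexp}, this shows that $F_N$ is defined for large $N$.

Now let $A=\{|\frac1N\sum\phi(v_i)-\int\phi f_*|>\eta\}$, with $\phi$ bounded and $\eta>0$. On $A$ the average over the first $N-n_0$ coordinates deviates by more than $\eta/2$, if $N$ is large. Hoeffding's inequality gives $\lambda_N(A)\leq Ce^{-cN}$, so $\nu_N(A)\to0$ by Lemma \ref{lem:subexp}. The empirical measure therefore converges to $f_*$ in probability, which is equivalent to $f_*$-chaoticity \cite[Proposition 2.2]{Sznitman}.

(ii) Since $h_*$ is proportional to $e^{\lambda_*x}h$, Lemma \ref{lem:h} gives $h_*^{*n_0}(x)\leq Ae^{\lambda_*x}$. Then \eqref{eq:key} for $f_*$ and Lemma \ref{lem:subexp} show that $H(\Pi_kF_N|f_*^{\otimes k})\to0$. By that lemma and the bound found in (i), we also have $\log h_*^{*N}(N)=o(N)$.

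Let $b=p\max(\lambda_*,0)/(p-1)$ and write
\[
\log f_*=\psi+\zeta,\qquad\psi=\log^+(e^{-bv^2}f_*)-\log^-f_*,\qquad0\leq\zeta\leq bv^2 .
\]
With $\theta$ as in \eqref{eq:logf},
\[
\int e^{\theta|\psi|}f_*\leq1+\int f_*^pe^{-(p-1)bv^2}+\int f_*^{1/2}<\infty .
\]
Thus $H(f_*|\gamma)<\infty$, and $\int\psi\,d(\Pi_1F_N-f_*)\to0$ by Lemma \ref{lem:pinsker}. By \eqref{eq:identity},
\[
\frac{H_N(F_N)}N=H(f_*|\gamma)+\frac{1-E_*}2+\int\zeta\,d(\Pi_1F_N-f_*)+o(1).
\]
The marginal $\Pi_1F_N$ has unit energy and converges to $f_*$ in $L^1$. Fatou's lemma, applied to $\zeta$ and to $bv^2-\zeta$, shows that all limit points of the last integral lie in $[0,b(1-E_*)]$. This proves (ii).
\end{proof}

\section{Lower Semi Continuity and Stability.}\label{sec:stab}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
We need only consider those $N$ for which $e_N<\infty$.

(i) Use \eqref{eq:key} with $n=n_0$ and $a=0$. By \eqref{eq:lower},
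\[
\Big\lfloor\frac{N-n_0}k\Big\rfloor H(\Pi_k\mu_N|f^{\otimes k})\leq Ne_N+o(N).
\]
Divide by $N$ and use the lower semi continuity of $H(\cdot|f^{\otimes k})$.

(ii) Use \eqref{eq:key} with $n=\lfloor N/2\rfloor$ and $a=0$. By \eqref{eq:ratios},
\[
H(\Pi_k\mu_N|f^{\otimes k})\leq4k\,(e_N+C\eps_N^2).
\]
The case $k=1$, Lemma \ref{lem:pinsker} and \eqref{eq:logf} give
\[
\Big|\int\log f\,d(\Pi_1\mu_N-f)\Big|\leq C\big(\eps_N+\sqrt{e_N}+e_N\big).
\]
Insert this and \eqref{eq:ratios} in \eqref{eq:identity}.
\end{proof}

\section{Optimality of the Rates and of the Integrability Condition.}\label{sec:examples}

In this section we use the classical local central limit theorem \cite[Section XV.5]{Feller}. If $g$ is a bounded density with mean $a$ and finite variance $\Sigma^2$, then $\Sigma\sqrt n\,g^{*n}(na+\Sigma\sqrt n\,x)\to\gamma(x)$ uniformly in $x$.

\begin{proof}[Proof of Theorem \ref{thm:rates}(ii)]
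Let $\Theta_N(x)=h^{*(N-1)}(N-x)/h^{*N}(N)$. Then $\Pi_1F_N(v)=\Theta_N(v^2)f(v)$ and $\|\Pi_1F_N-f\|_1=\int|\Theta_N-1|h$. We first find an even density $f$, bounded, with unit energy and finite moment of order $s$, such that
\begin{equation}\label{eq:TVlower}
\limsup_{N\to\infty}a_N^{-1}\int|\Theta_N-1|\,h=\infty .
\end{equation}

If $s\geq6$ we take $f=\gamma$. Then $\Pi_1F_N$ is proportional to $(1-v^2/N)_+^{(N-3)/2}$, so $N(\Theta_N(x)-1)\to(6x-x^2-3)/4$, and Fatou's lemma gives \eqref{eq:TVlower}.

Let $2\leq s<6$. Put $\alpha=s/2$ and $\beta=\min(\alpha,2)$, so that $\rho=\rho(s)=(\alpha-1)/\beta$. We will store some energy in a sparse sequence of bumps, each of which is suppressed by the conditioning for one value of $N$.

\emph{Step 1: the density.} Let $R_1=2$. Given $R_j$, set $\theta_j=4^{-j}/R_j$. Choose $N_j\geq3$, larger than its predecessors, so large that $M_j=N_j^{1/\beta}$ satisfies
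\[
M_j>R_j,\qquad a_{N_j}N_j^\rho\leq\frac{\theta_j}{jR_j},\qquad\text{and, if }\alpha<2,\quad\theta_jM_j\geq R_j\sqrt{N_j\log N_j}.
\]
Set $R_{j+1}=M_j+1$, $m_j=\theta_jM_j^{-\alpha}$ and $\tau_j=m_jM_j=\theta_jN_j^{-\rho}$. Since $\tau_{j+1}\leq\tau_j/4$,
\begin{equation}\label{eq:tail}
\sum_{i\geq j}m_i(M_i+1)\leq2\tau_j\leq\tfrac14 .
\end{equation}
Define
\[
h=\Big(1-\sum_jm_j\Big)\one_{[b,b+1]}+\sum_jm_j\one_{[M_j,M_j+1]},\qquad f(v)=|v|\,h(v^2),
\]
where $b$ is chosen so that $h$ has mean $1$. By \eqref{eq:tail}, $b\in[\frac14,\frac12]$ and $f$ is bounded. Also $h\leq1$, and $\E X^\alpha<\infty$ because $\sum\theta_j<\infty$.

\emph{Step 2: there is $c>0$ such that $\Theta_{N_j}\leq1-c$ on $[M_j,\infty)$ for all large $j$.} We drop the index $j$. If $\alpha\geq2$, then $M=\sqrt N$. With $\Sigma^2=\operatorname{Var}X$, the local central limit theorem gives
\[
\sup_{x\geq M}\Theta_N(x)\leq e^{-1/(2\Sigma^2)}+o(1).
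\]
If $\alpha<2$, then $N\tau=\theta M$. By \eqref{eq:trunc} and \eqref{eq:tail}, $N\eps_N\leq R\sqrt N+4\theta M\leq5\theta M$. So Theorem \ref{thm:lower} gives
\[
h^{*N}(N)\geq N^{-1/2}e^{-C\theta^2M^2/N}.
\]
The sum $S'=\sum_{i\leq N-2}X_i\one_{X_i\leq R}$ has mean at least $N-2-2\theta M\geq N-M/2$. As $h\leq1$ and $h$ vanishes on $(-\infty,0]$, Hoeffding's inequality gives, for $x\geq M$,
\[
h^{*(N-1)}(N-x)=\E\,h(N-x-S_{N-2})\leq\PP(S'\leq N-M)\leq e^{-M^2/(2NR^2)}.
\]
Since $\theta R=4^{-j}$, for large $j$ we obtain
\[
\Theta_N(x)\leq\sqrt N\,e^{-M^2/(4NR^2)}\leq N^{1/2-1/(4\theta^2)}\leq\tfrac12 .
\]

\emph{Step 3: the energy balance.} Both $f$ and $\Pi_1F_N$ have unit energy, so $\int x(\Theta_N-1)h=0$. Moreover $h$ vanishes on $(R_j,M_j)$. For $N=N_j$, Step 2 then gives
\[
R_j\int|\Theta_N-1|h\geq\int_0^{R_j}x(\Theta_N-1)h=\int_{M_j}^\infty x(1-\Theta_N)h\geq c\tau_j\geq cjR_j\,a_N .
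\]
This proves \eqref{eq:TVlower}.

\emph{Step 4: the entropy, for every $s\geq2$.} By \eqref{eq:TVlower} and the uniform boundedness principle, there is a bounded measurable $\psi$ such that $\int\psi(\Theta_N-1)h$ is not $O(a_N)$. These integrals vanish when $\psi$ is constant, so we may assume $0\leq\psi\leq\log2$. Define $w(x)\in[0,1]$ by
\[
(1+w)\log(1+w)+(1-w)\log(1-w)=2\psi ,
\]
and let $\tilde f(v)=(1+\operatorname{sgn}(v)w(v^2))f(v)$. Since $f$ is even, $\tilde f$ is a bounded density with the same $h$. It therefore has the same absolute moments and also satisfies \eqref{eq:TVlower}. By \eqref{eq:identity},
\[
\Rem_N(\tilde f)-\Rem_N(f)=\int\psi(\Theta_N-1)h .
\]
So at least one of $f$ and $\tilde f$ has all the required properties.
\end{proof}

In proving Theorem \ref{thm:Lp} we may replace $\omega(t)$ by $\omega(t)\log(e+t)$. Then $H(f|\gamma)<\infty$ follows from $\int f\omega(f)<\infty$ and the unit energy.

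\begin{proof}[Proof of Theorem \ref{thm:Lp}(i)]
We build pairs of thin spikes such that the $j$-th pair fits the energy constraint for $j$ particles, but not for fewer. For $j\geq2$ use \eqref{eq:omega} to choose $t_j\geq2^{4j^2}$ with $\omega(t_j)\leq t_j^{1/(4j)}$. Set
\[
\eta_j=(j!)^{-2},\qquad w_j=t_j^{-1}\leq\eta_j/j,\qquad m_j=t_j^{-1/(2j)}\leq4^{-j}.
\]
Let $U(a,w)$ be the uniform density on $[a-w,a+w]$, and define
\[
h_1=U\big(1,\tfrac12\big),\qquad h_j=\tfrac{j-1}j\,U(1-\eta_j,w_j)+\tfrac1j\,U\big(1+(j-1)\eta_j,w_j\big)\quad(j\geq2).
\]
Each $h_j$ has mean $1$. Let $m_1=1-\sum_{j\geq2}m_j$, $h=\sum_{j\geq1}m_jh_j$ and $f(v)=|v|h(v^2)$. Then $f$ is an even, compactly supported density with unit energy.

For $j\geq2$, $h_j$ is supported in $\{\eta_j/2\leq|x-1|\leq j\eta_j\}$. These sets are disjoint, because $(j+1)\eta_{j+1}=\eta_j/(j+1)$. On the support of $h_j$ we have $\sqrt x\,h(x)\leq t_j$, and the mass of $h$ there is at most $m_j+4w_j\leq5m_j$. Hence
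\[
\int f\omega(f)\leq\omega(2)+5\sum_{j\geq2}m_j\omega(t_j)\leq\omega(2)+5\sum_{j\geq2}2^{-j}<\infty .
\]

Fix $N\geq2$ and expand $h^{*N}$ as a convex combination of the functions $h_{j_1}*\dots*h_{j_N}$. Consider a term with $j=\min_ij_i>N$, and points $x_i$ in the supports of the $h_{j_i}$. Suppose that $k$ of these points lie in the left spike of $h_j$ and $l$ in the right spike, so that $1\leq k+l<j$. The centres of these spikes contribute $(lj-k-l)\eta_j$ to $\sum(x_i-1)$, which is a non-zero multiple of $\eta_j$. The widths of these spikes and the remaining points contribute at most $N\eta_j/j<\eta_j$ in absolute value. So $\sum x_i\neq N$, and the term vanishes at $N$. Every other term has a factor $h_j$ with $j\leq N$. Therefore
\[
h^{*N}(N)\leq\max_{j\leq N}\|h_j\|_\infty<\infty .
\]

For a lower bound, keep only the part of $m_N^Nh_N^{*N}$ in which exactly one variable lies in the right spike. It has mass $m_N^N(1-1/N)^{N-1}\geq m_N^N/e$. It is symmetric and unimodal about $N$, and is supported in an interval of length $2Nw_N$. Thus
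\[
h^{*N}(N)\geq\frac{m_N^N}{2eNw_N}=\frac{\sqrt{t_N}}{2eN}\longrightarrow\infty .
\]
So every $F_N$ is defined. For $\eta>0$ the function $h$ is bounded on $\{|x-1|>\eta\}$, and \eqref{eq:marg} gives
\[
\nu_N\big(|v_1^2-1|>\eta\big)\leq\frac{\sup_{|x-1|>\eta}h(x)}{h^{*N}(N)}\longrightarrow0 .
\]
As $F_N$ is even in each variable, $\{F_N\}$ is $\frac12(\delta_{-1}+\delta_1)$-chaotic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lp}(ii)]
Here part of the energy is placed beyond $\sqrt N$, out of reach of the sphere, and one particle makes up the deficit by entering a very thin spike. We construct probability densities $f_j\in C_c^\infty(0,\infty)$ with energy $E_j=1-2^{-j}$, and increasing integers $N_j$. Start from any such $f_1$ with $f_1(1)>0$.

Given $f_j$, let $h_j$ be the corresponding density of $V^2$. It is bounded, compactly supported and has mean $E_j<1$. By Hoeffding's inequality there is $c=c_j>0$ such that, for large $N$,
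\[
h_j^{*N}(N)\leq\|h_j\|_\infty\,\PP\big(S_{N-1}\geq N-\max\operatorname{supp}h_j\big)\leq e^{-3cN}.
\]
Let $x_N=N-(N-1)E_j$ and $I=[\sqrt{x_N},\sqrt{x_N}+2e^{-jN}]$. For large $N$ this interval lies to the right of the support of $f_j$. Take a smooth probability density $\phi\leq e^{jN}$ supported in $I$, and put
\[
g_j=(1-w)f_j+w\phi,\qquad w=e^{-2cN}.
\]
Let $\nu$ be the conditioned $N$-th tensor power of $g_j$, and let $A$ be the event that some coordinate lies in $I$. By the local central limit theorem, $h_j^{*(N-1)}(N-v^2)\geq1/N$ for $v\in I$ and large $N$. Comparing $A^c$ with the event that only $v_1$ lies in $I$, and using \eqref{eq:sphere}, we get
\[
\nu(A^c)\leq\frac{(1-w)^Ne^{-3cN}}{w(1-w)^{N-1}N^{-1}}\leq Ne^{-cN}.
\]
On the other hand $\sigma^N(A)\leq2Ne^{-jN}$, because $\Pi_1\sigma^N$ has density at most $1$. Hence, for large $N$,
\begin{equation}\label{eq:big}
H(\nu|\sigma^N)\geq\nu(A)\log\frac1{\sigma^N(A)}-\log2\geq\frac{jN}2 .
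\end{equation}

By \eqref{eq:omega} and the monotonicity of $\omega$, there are arbitrarily large $N$ with $\omega(e^{jN})\leq e^{cN}$. Fix such an $N=N_j$, so large that \eqref{eq:big} holds, $w\,\omega(e^{jN})\leq2^{-j}$, and $g_j$ has energy less than $E_{j+1}$. Then let
\[
f_{j+1}=(1-w')g_j+w'\phi' .
\]
Here $\phi'\leq1$ is a smooth probability density with compact support to the right of $\sqrt{N_j}$ and of $I$, and $w'$ is chosen to make the energy $E_{j+1}$. Placing $\phi'$ far enough out, we have $w'\leq2^{-j}$.

Each step multiplies $f_j$ by a factor $k_j\in[(1-2^{-j})^2,1]$ and adds two bumps further to the right, and these bumps move to infinity. So $f_j$ converges to a smooth function $f$, with $f\geq(\prod_{i\geq j}k_i)f_j$ for all $j$. This inequality and Fatou's lemma show that $f$ has mass $1$ and energy $1$. The bumps are disjoint, so
\[
\int f\omega(f)\leq\omega(\|f_1\|_\infty)+\sum_j2^{-j}\big(1+\omega(1)\big)<\infty .
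\]
Since $f$ is continuous and $f(1)>0$, every $F_N$ is defined. By Theorem \ref{thm:general}(i), $\{F_N\}$ is $f$-chaotic. Finally, $f$ is a constant multiple of $g_j$ on $[-\sqrt{N_j},\sqrt{N_j}]$, so \eqref{eq:big} gives $H_{N_j}(F_{N_j})/N_j\geq j/2$.
\end{proof}

\section{Final Remarks.}\label{sec:final}

\begin{itemize}
\item The authors of \cite{CE} ask for quantitative estimates that would allow the generating function to depend on $N$. Theorem \ref{thm:main} allows this, because its constants depend only on $p$ and $K$. Suppose that the densities $f_N$ have unit energy, are bounded in $L^p$, and satisfy $\sup_N\int_{|v|>R}v^2f_N\to0$ as $R\to\infty$. Then $\eps_N(f_N)\to0$ by \eqref{eq:trunc}. So $\Rem_N(f_N)\to0$ and $\|\Pi_kF_N-f_N^{\otimes k}\|_1\to0$, whatever the fourth moments are. The failure of entropic chaos for the Gaussian mixtures of \cite{Edestroy} is thus caused by the escape of energy, and not merely by the growth of their fourth moments.
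\item Theorem \ref{thm:Lp} concerns classes of densities defined by an integrability condition. It does not say that every individual density outside $\bigcup_{p>1}L^p$ fails to generate an entropically chaotic family.
\item Our results are static. We do not know whether the condition $e_N\to0$ of Theorem \ref{thm:stab} is propagated by Kac's evolution in this generality, and we make no claim about entropy production.
\end{itemize}

\appendix
\section{Additional Proofs.}

\begin{proof}[Proof of Lemma \ref{lem:h}]
The first part is the computation in \cite[Section 2]{CE}. Fix $1<r<2p/(p+1)$, so that $r<\min(p,2)$. By convexity and H\"older's inequality,
\[
\int h^r\leq\int f(v)^r|v|^{1-r}dv\leq K^r\Big(\int_{-1}^1|v|^{-\frac{p(r-1)}{p-r}}dv\Big)^{1-r/p}+1+K^p .
\]
The last integral is finite because $p(r-1)<p-r$.

If $g\in L^r$ is a probability density, then $|\widehat g|\leq1$, and $\widehat g\in L^q$ by the Hausdorff--Young inequality. For $n\geq n_0$ the function $\widehat g^{\,n-1}$ is therefore integrable, so $g^{*(n-1)}\in L^\infty$. Then $g^{*n}=g^{*(n-1)}*g$ is bounded and continuous, and so agrees everywhere with the inverse Fourier transform of $\widehat g^{\,n}$.
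\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pinsker}]
The entropy inequality for $\theta|\psi|$ shows that $\psi\in L^1(\mu)$. Let $\bar\psi=\psi-\int\psi f$. By Jensen's inequality $\int e^{\theta|\bar\psi|}f\leq A^2$. Taylor's formula then gives $\int e^{t\bar\psi}f\leq1+C(\theta,A)t^2$ for $|t|\leq\theta/2$. The entropy inequality for $\pm t\bar\psi$ yields
\[
\Big|\int\psi\,d(\mu-f)\Big|\leq\frac Ht+Ct,\qquad0<t\leq\theta/2 .
\]
If $H>0$, take $t=\min(\sqrt H,\theta/2)$. If $H=0$ then $\mu=f$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} F. Bolley and C. Villani, \emph{Weighted Csisz\'ar--Kullback--Pinsker inequalities and applications to transportation inequalities}, Ann. Fac. Sci. Toulouse Math. 14 (2005).

\bibitem{CCE} E. A. Carlen, M. C. Carvalho and A. Einav, \emph{Entropy production inequalities for the Kac walk}, arXiv:1608.00223.

\bibitem{CCLLV} E. A. Carlen, M. C. Carvalho, J. Le Roux, M. Loss and C. Villani, \emph{Entropy and chaos in the Kac model}, Kinet. Relat. Models 3 (2010); arXiv:0808.3192.

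\bibitem{CE} K. Carrapatoso and A. Einav, \emph{Chaos and entropic chaos in Kac's model without high moments}, Electron. J. Probab. 18 (2013); arXiv:1303.4042.

\bibitem{CT} R. Cortez and H. Tossounian, \emph{Chaos for rescaled measures on Kac's sphere}, arXiv:2204.05406.

\bibitem{Csiszar} I. Csisz\'ar, \emph{Sanov property, generalized $I$-projection and a conditional limit theorem}, Ann. Probab. 12 (1984).

\bibitem{DF} P. Diaconis and D. A. Freedman, \emph{Conditional limit theorems for exponential families and finite versions of de Finetti's theorem}, J. Theoret. Probab. 1 (1988).

\bibitem{Edestroy} A. Einav, \emph{A few ways to destroy entropic chaoticity on Kac's sphere}, arXiv:1208.6575.

\bibitem{Esurvey} A. Einav, \emph{The entropic journey of Kac's model}, arXiv:2301.13725.

\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, 1971.

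\bibitem{Gross} S. Grosskinsky, \emph{Equivalence of ensembles for two-species zero-range invariant measures}, arXiv:math-ph/0608029.

\bibitem{GSS} S. Grosskinsky, G. M. Sch\"utz and H. Spohn, \emph{Condensation in the zero range process: stationary and dynamical properties}, J. Stat. Phys. 113 (2003); arXiv:cond-mat/0302079.

\bibitem{HM} M. Hauray and S. Mischler, \emph{On Kac's chaos and related problems}, J. Funct. Anal. 266 (2014); arXiv:1205.4518.

\bibitem{Janson} S. Janson, \emph{Simply generated trees, conditioned Galton--Watson trees, random allocations and condensation}, Probab. Surv. 9 (2012).

\bibitem{Kac} M. Kac, \emph{Foundations of kinetic theory}, Proc. Third Berkeley Symp. Math. Statist. Probab., Vol. III, 1956.

\bibitem{McD} D. R. McDonald, \emph{On local limit theorem for integer-valued random variables}, Theory Probab. Appl. 24 (1979).

\bibitem{Nam} K. Nam, \emph{Large deviations and localization of the microcanonical ensembles given by multiple constraints}, arXiv:1809.04138.

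\bibitem{Sznitman} A.-S. Sznitman, \emph{Topics in propagation of chaos}, Lecture Notes in Math. 1464, Springer, 1991.

\bibitem{Zabell} S. L. Zabell, \emph{Rates of convergence for conditional expectations}, Ann. Probab. 8 (1980), 928--941.

\end{thebibliography}

\end{document}
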